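# Nonparametric Identification of Heterogeneous Dynamics from Short Panels

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper shows that the cross-sectional distribution of heterogeneous dynamics can be recovered from a panel of fixed length without specifying the distribution of the errors. We consider an autoregression of order $p$ whose intercept and slopes vary across units. The coefficients are bounded, and their joint distribution with the initial values is otherwise unrestricted. If the errors are independent draws from an unknown distribution, then $2p+2$ periods after the initial values point identify both the coefficient distribution and the error distribution. No covariates, stationarity, or completeness conditions are needed. With unit-specific error variances, $2p+5$ periods suffice when the characteristic function of the errors has no zeros and the errors either are Gaussian or have an infinite moment of some order, as Student $t$ errors do. The densities of the heterogeneous mean, autocovariances, and autocorrelations can then be estimated consistently with $T$ fixed.

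*Keywords*: autocorrelation, deconvolution, heterogeneity, identification, random coefficients, short panel.

*JEL Classification*: C14, C23.

## 1 Introduction

Economic units differ in their long-run levels, in their volatility, and in how quickly they recover from shocks. The distribution of these differences matters in studies of earnings (Browning, Ejrnæs, and Alvarez, 2010) and of price deviations. Okui and Yanagi (2020) estimate it by smoothing the unit-level sample means, autocovariances, and autocorrelations. Their method needs no model, but it needs a long panel. With $N$ units, $T$ periods, and bandwidth $h$, they require $Th^2\to\infty$ for consistency, and $N^2/T^3\to0$ for inference at the usual bandwidth. Many household and firm panels have fewer than ten waves.

This paper asks whether $T\to\infty$ can be dropped without parametric assumptions. For random coefficient models with strictly exogenous regressors, Arellano and Bonhomme (2012) show that it can: independent errors of unknown distribution are removed by deconvolution. Their argument does not apply when the lagged outcome has a heterogeneous coefficient, because the regressor then depends on earlier errors.

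We give a positive answer for heterogeneous autoregressions of any order $p$. When the errors are independent with a common unknown distribution, $T\ge 2p+2$ periods after the initial values identify that distribution together with the joint distribution of the intercept, the slopes, and the initial values. For an AR(1) model, five observations per unit are enough. Unit roots and explosive roots are allowed. The result extends to error distributions that change over time, and to predetermined covariates with heterogeneous slopes.

We then allow each unit to have its own error variance, arbitrarily related to its other coefficients. If the characteristic function of the errors has no zeros, $T\ge2p+5$ identifies the error distribution. The coefficient distribution is also identified if the errors are Gaussian or have an infinite moment of some order. Both sets of results lead to consistent estimators, with $T$ fixed, of the densities studied by Okui and Yanagi (2020).

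The results have limits. We assume bounded coefficients, and we prove consistency but no convergence rate. With heterogeneous variances, we do not settle identification of the coefficient distribution for non-Gaussian errors that have all moments.

**Related literature.** Okui and Yanagi (2019, 2020) and Jochmans and Weidner (2024) estimate distributions of unit-level quantities as $T\to\infty$. For fixed $T$, Chamberlain (2022) and Lee (2026) show that mean independence of the errors is too weak to identify even the average coefficient, and Lee derives bounds. Pesaran and Yang (2024) identify finitely many moments of the AR(1) coefficient.

Mavroeidis, Sasaki, and Welch (2015) identify the whole distribution under Gaussian errors and a completeness condition. Song, Lee, and Ng (2026) assume Gaussian errors, stationary initial values, and finitely supported variance and autoregressive parameters. We drop these assumptions, although they allow unbounded intercepts and we do not. General results for latent Markov models, such as Hu and Shum (2012), assume injectivity conditions. Here the required injectivity is proved.

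Tang and Yu (2026) identify the joint distribution of random coefficients and errors in a dynamic panel with fixed $T$. As we understand it, their argument draws on variation in exogenous covariates, as do the arguments for triangular and simultaneous systems on which it builds. Our main theorems concern the pure autoregression, where no such variation exists. We do not claim that our assumptions nest theirs.

Our proofs borrow several tools:

- Conditioning on extreme observations goes back to Chamberlain (1986), and the path that follows a large shock is studied by Basrak and Segers (2009).
- Conditioning on constant histories resembles the use of stayers in Graham and Powell (2012).
- The arguments for linear forms follow Kotlarski (1967) and Kagan, Linnik, and Rao (1973).
- Gassiat, Le Corff, and Lehéricy (2022) use entire functions to separate a signal from unknown noise.
- Masten (2018) identifies random coefficients through moments, and Beran and Millar (1994) estimate their distribution by minimum distance.

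To our knowledge, the double filter and the recursion described in Section 3.1 are new in this problem.

**Paper organization.** Section 2 presents the model and the estimator. Section 3 gives the identification and consistency results. Section 4 shows that the main restrictions cannot simply be removed, and Section 5 concludes. Appendix A proves the theorems using the lemmas in Appendix B.

## 2 Model and estimation

For units $i=1,\dots,N$, we observe initial values $x_i=(y_{i0},\dots,y_{i,1-p})$ and outcomes

$$
y_{it}=c_i+\sum_{j=1}^p\phi_{j,i}\,y_{i,t-j}+\sigma_iu_{it},\qquad t=1,\dots,T, \tag{1}
$$

where $p\ge1$ is known. Write $\theta_i=(c_i,\phi_i,\sigma_i)$. With $L$ the lag operator, let

$$
a_i(L)=\sum_{j=0}^pa_{j,i}L^j=1-\sum_{j=1}^p\phi_{j,i}L^j .
$$

A *structure* is a pair $S=(\pi,G)$, where $\pi$ is the distribution of $(\theta_i,x_i)$ and $G$ is that of $u_{it}$. It generates a distribution $P_S$ of $(x_i,y_{i1},\dots,y_{iT})$. A structure is *identified* in a model if no other structure in that model generates the same distribution.

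A unit is *stable* if $a_i$ has no root in the closed unit disc. Its stationary mean, autocovariances, and autocorrelations are then

$$
\mu_i=\frac{c_i}{a_i(1)},\qquad 
\gamma_{k,i}=\frac{\sigma_i^2E(u_{it}^2)}{2\pi}\int_{-\pi}^{\pi}\frac{\cos k\omega}{|a_i(e^{\mathrm i\omega})|^2}\,d\omega,\qquad 
\rho_{k,i}=\frac{\gamma_{k,i}}{\gamma_{0,i}} .
$$

We write $\xi_i$ for any one of these, $F_\xi$ for its distribution, and $f_\xi$ for its density.

We estimate $S$ by minimum distance. Let $\mathbb P_N$ be the empirical distribution of the data. Let $d(P,Q)$ be the $L^2$ distance between the characteristic functions of $P$ and $Q$, with standard normal weight. Let $\mathcal S_k$ be the set of structures in the model that satisfy

$$
\|\theta_i\|\le k,\quad \sigma_i\ge 1/k,\quad E\log(1+\|x_i\|)\le k,\quad E|u_{it}|^{2+1/k}\le k,
$$

and whose error density $g$ satisfies

$$
g\le k,\quad g(0)\ge1/k,\quad |\log g(u)-\log g(v)|\le k(1+|u|+|v|)^k|u-v| .
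$$

When the model requires stability, we also require all roots of $a_i$ to have modulus at least $1+1/k$.

Let $\hat k$ be the smallest $k$ for which some $S\in\mathcal S_k$ has $d(\mathbb P_N,P_S)\le N^{-1/4}$, and let $\hat S$ minimize this distance over $\mathcal S_{\hat k}$. If there is no such $k$, define $\hat S$ arbitrarily. Let $\hat F_\xi$ be the distribution of $\xi_i$ under $\hat S$, with $\xi_i=0$ for unstable units. For a bounded Lipschitz probability density $K$, the density estimator is

$$
\hat f_\xi(v)=\frac1h\int K\Big(\frac{v-w}{h}\Big)\,d\hat F_\xi(w).
$$

## 3 Identification theory

### 3.1 Main ideas

We first describe the argument informally for $p=1$, $\sigma_i=1$, and $y_{i0}=0$, omitting the index $i$.

Suppose for the moment that $G$ is known. We have $y_1=c+u_1$ and $y_2=c+\phi y_1+u_2$. Deconvolving $u_2$ gives the distribution of $c+\phi y_1$ given $y_1$, whose $n$-th moment is

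$$
y_1^n\,E(\phi^n\mid y_1)+\sum_{l<n}\binom nl y_1^l\,E(c^{n-l}\phi^l\mid y_1).
$$

If $E(\phi^l\mid c)$ is known for all $l<n$, then so is the sum. We obtain $E(\phi^n\mid y_1)$, and deconvolving $u_1$ gives $E(\phi^n\mid c)$. The same two periods can be reused for every $n$, so a fixed $T$ determines all moments.

To learn $G$, consider the units with very large $|y_1|$. For them, $\hat\phi=y_2/y_1$ has an error of order $1/|y_1|$. This error does not vanish from the quasi-difference $y_t-\hat\phi y_{t-1}$, because it multiplies a regressor of order $|y_1|$. It does vanish when the filter is applied twice:

$$
(1-\hat\phi L)^2y_t=(1-\phi)c+u_t-\phi u_{t-1}+O_p(1/|y_1|),\qquad t\ge3 .
$$

In the limit we observe $\phi$ itself and a moving average with known weights, and these reveal $G$.

Selecting on $y_1$ distorts the distribution of $(c,\phi)$ in an unknown way, but it leaves the later errors untouched. We therefore use the selected units only to learn $G$, and then return to the whole population.

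### 3.2 Identification with a common error distribution

We use the following conditions.

**Assumption 1.** The vectors $(\theta_i,x_i,u_{i1},\dots,u_{iT})$ are i.i.d. across $i$. The variables $u_{i1},\dots,u_{iT}$ and $(\theta_i,x_i)$ are mutually independent.

**Assumption 2.** Each $u_{it}$ has distribution $G$, with mean zero and a bounded, continuous, strictly positive density $g$.

**Assumption 3.** $\theta_i$ takes values in a compact subset of $\mathbb R^{p+1}\times(0,\infty)$.

Assumption 1 is the usual independence condition for deconvolution. It places no restriction on how the coefficients relate to each other or to the initial values. Assumption 2 allows skewness, heavy tails, and zeros of the characteristic function. The compact set in Assumption 3 is unknown and may differ across structures.

*Model C* consists of all structures that satisfy Assumptions 1–3 and have $\sigma_i=1$. The scale of the errors is then part of the unknown $G$.

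**Theorem 1.**

*(i) If $T\ge2p+2$, every structure in Model C is identified.*

*(ii) Enlarge Model C by letting $u_{it}$ have a distribution $G_t$ that satisfies Assumption 2 and may vary with $t$. If $T\ge4p+1$, then $(\pi,G_1,\dots,G_T)$ is identified.*

The theorem identifies the joint distribution of $(c_i,\phi_i,x_i)$. For stable units with finite error variance, it therefore identifies the joint distribution of $\mu_i$, $\gamma_{k,i}$, and $\rho_{k,i}$ at all lags, including lags longer than the panel. The heterogeneity may be continuous, discrete, or degenerate.

**Remark 1.** The proofs of Theorems 1 and 2 condition on $x_i$ throughout. The error distribution may thus depend arbitrarily on the initial values, and on any observed time-invariant characteristics.

### 3.3 Identification with heterogeneous variances

We now allow $\sigma_i$ to vary and to depend on $(c_i,\phi_i,x_i)$.

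**Assumption 4.** $E(u_{it}^2)=1$, and units are stable almost surely.

The first condition is a normalization. The second does not require stationary initial values. *Model H* consists of all structures that satisfy Assumptions 1–4.

**Theorem 2.** *Let $T\ge2p+5$. Let $S=(\pi,G)$ be a structure in Model H such that the characteristic function of $G$ has no real zeros. Then every structure in Model H that generates $P_S$ has error distribution $G$. Moreover, $S$ is identified in Model H if either*

*(a) $E|u_{it}|^q=\infty$ for some $q<\infty$, or*

*(b) $G$ is normal.*

The additional conditions concern only the true structure. The researcher need not know which of them holds. Condition (a) does not require regular variation, and $q$ may be arbitrarily large. For example, the theorem covers Student $t$ errors with any number of degrees of freedom above two.

The role of condition (a) is as follows. With light tails, large shocks come almost entirely from the most volatile units. An infinite moment ensures that, along some sequence of thresholds, units of every volatility remain represented among those that receive a large shock.

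### 3.4 Predetermined covariates

Consider the extension

$$
y_{it}=c_i+\sum_{j=1}^p\phi_{j,i}\,y_{i,t-j}+\beta_i'w_{it}+u_{it}, \tag{2}
$$

where $w_{it}$ is an observed vector of any finite dimension, and now $\theta_i=(c_i,\phi_i,\beta_i)$.

**Assumption 5.** Units are i.i.d. and $\theta_i$ has compact support. Each $u_{it}$ satisfies Assumption 2 and is independent of $(\theta_i,x_i,w_{i1},\dots,w_{it},u_{i1},\dots,u_{i,t-1})$. Given $\theta_i$, $x_i$, and the earlier outcomes and covariates, $w_{it}$ has a strictly positive Lebesgue density that does not depend on $\theta_i$.

The feedback from past outcomes to covariates may be unknown, nonlinear, and time-varying, but it must be the same function of the observed history for all units.

**Theorem 3.** *In model (2) under Assumption 5, $G$ and the distribution of $(\theta_i,x_i)$ are identified if $T\ge2p+2$.*

The required number of periods does not depend on the number of covariates.

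### 3.5 Consistency with fixed $T$

**Theorem 4.** *Suppose that the true structure $S_0$ is identified by Theorem 1(i) or Theorem 2, and that it belongs to $\mathcal S_k$ for some $k$. Let $N\to\infty$ with $T$ fixed. Then $\hat S\to S_0$ weakly, in probability.*

*If units are stable almost surely, then also $\hat F_\xi\to F_\xi$ weakly, in probability. If in addition $F_\xi$ has a uniformly continuous density, there is a sequence $h_N^*\to0$ such that*

$$
\sup_v|\hat f_\xi(v)-f_\xi(v)|\stackrel{p}{\longrightarrow}0
$$

*whenever $h\to0$ and $h\ge h_N^*$.*

The index $k$ need not be known. The sequence $h_N^*$ may depend on $S_0$, so the theorem does not provide a bandwidth rule.

**Remark 2.** Convergence can be slow. With $\phi_i=0$ and Gaussian errors, the problem contains normal deconvolution, for which optimal rates over smoothness classes are logarithmic (Fan, 1991). Long-panel methods remain the natural choice when $T$ is large.

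## 4 Limits of identification

The next result shows that the number of periods in Theorem 1(i) is optimal up to a factor of two. It also shows that neither independence of the errors nor their common shape can simply be dropped. Parts (ii) and (iii) rest on the classical non-identifiability of binomial mixtures (Teicher, 1963).

**Theorem 5.**

*(i) If $T\le p$, some structures in Model C are not identified.*

*(ii) For every $T$, two different densities of $\rho_{1,i}$ generate the same data in a stationary AR(1) panel whose errors are martingale differences.*

*(iii) For every $T$, two different densities of $\mu_i$ generate the same data in a panel whose observations are i.i.d. within units, with an error distribution of unit-specific shape.*

Both examples are stationary, have all moments, and are uniformly geometrically mixing. Thus the model-free approach of Okui and Yanagi (2020) cannot avoid $T\to\infty$.

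## 5 Conclusion

This paper showed that a fixed number of periods identifies the distribution of heterogeneous autoregressive dynamics when the errors are independent and of unknown common shape. A large shock and a double filter reveal the error distribution, and a recursion over moments then reveals the coefficients. Unbounded intercepts, heterogeneous variances with general light-tailed errors, the exact minimal $T$, and convergence rates remain open.

## A Appendix: Proofs of the theorems

We omit the index $i$. In the identification proofs, $S$ and $\tilde S$ are two structures that generate the same data, and a tilde marks objects belonging to $\tilde S$. We write $\psi$ for the characteristic function of $G$.

The two structures give $x$ the same distribution. For almost every $x$, they also give $(y_1,\dots,y_T)$ the same conditional distribution. We fix such an $x$, condition on it, and set

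$$
\nu=\pi(\cdot\mid x)-\tilde\pi(\cdot\mid x).
$$

This is a finite signed measure with compact support. It suffices to show that $G=\tilde G$ and $\nu=0$. The conditional densities of the data are continuous by dominated convergence, so they agree at every point.

We repeatedly use a standard fact. The Fourier or Laplace transform of a finite measure (signed or complex) with compact support is entire and of order at most one. If it vanishes on a real open set, the measure is zero. In particular:

**(D)** If $\lambda$ is such a measure on $\mathbb R$ and $g*\lambda=0$ for a probability density $g$, then $\lambda=0$.

This holds because the characteristic function of $g$ is nonzero near the origin.

### A.1 Proof of Theorem 1

For (i), Lemma 2 gives $G=\tilde G$, and Lemma 3 then gives $\nu=0$.

For (ii), Lemma 2 gives $G_t=\tilde G_t$ for all $t\ge2p+2$, which includes the $2p$ periods $2p+2,\dots,4p+1$. Condition on the history $(x,y_1,\dots,y_{2p+1})$. The later errors are independent of this history and of $\theta$. Lemma 3, applied to those $2p$ periods, shows that the conditional distributions of $\theta$ agree for almost every history.

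Hence the two structures give $(\theta,x,y_1,\dots,y_{2p+1})$ the same joint distribution. This determines $\pi$. It also determines $G_t$ for $t\le2p+1$, because $u_t=a(L)y_t-c$. ∎

### A.2 Proof of Theorem 2

We may take $T=2p+5$.

**The error distribution.** Take the polynomial $a$ and the variables $\sigma,\tilde\sigma$ from Lemma 1(ii). Define

$$
\zeta_t=(1-L)a(L)u_t=\sum_{j=0}^{r}b_ju_{t-j},\qquad b_0=1,\quad b_r\ne0,\quad 1\le r\le p+1 .
$$

Let $V=(\zeta_{p+3},\dots,\zeta_{2p+5})$, and define $\tilde V$ from $\tilde u$ with the same coefficients. Taking first differences in Lemma 1(ii) gives $\sigma V\stackrel d=\tilde\sigma\tilde V$.

The first and last entries of $V$ involve disjoint errors, so they are i.i.d., and they have a density. Put $A(s)=E\sigma^{\mathrm is}$ and $D(s)=E|\zeta_t|^{\mathrm is}$. Then

$$
A(s+s')D(s)D(s')=\tilde A(s+s')\tilde D(s)\tilde D(s').
$$

Take logarithms near the origin and let $\alpha=\log(A/\tilde A)$. Setting $s'=0$ gives $\log(D/\tilde D)=-\alpha$, and hence $\alpha(s+s')=\alpha(s)+\alpha(s')$. Since $\alpha$ is analytic, it is linear, with slope $\mathrm i(E\log\sigma-E\log\tilde\sigma)$.

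Both $A$ and $\tilde A$ are entire, so $\sigma\stackrel d=\kappa\tilde\sigma$ for a constant $\kappa>0$. Second moments give $E\sigma^2\sum_jb_j^2=E\tilde\sigma^2\sum_jb_j^2$. Thus $\kappa=1$ and $A=\tilde A$.

For every bounded measurable $F$, we now have

$$
A(s)\,E\big[\|V\|^{\mathrm is}F(V/\|V\|)\big]=A(s)\,E\big[\|\tilde V\|^{\mathrm is}F(\tilde V/\|\tilde V\|)\big].
$$

The zeros of $A$ are isolated, so we can cancel $A$ by continuity. This gives $V\stackrel d=\tilde V$.

Let $t=p+3$. The variables $\zeta_t$ and $\zeta_{t+r}$ are entries of $V$ that share only the error $u_t$. Their joint characteristic function is

$$
\Psi(s,s')=\psi(s+b_rs')\prod_{j=1}^r\psi(b_js)\prod_{j=0}^{r-1}\psi(b_js').
$$

It has no zeros. Since $\tilde\Psi=\Psi$, it follows that $\tilde\psi$ has no zeros either. The errors have mean zero, so

$$
\frac{\partial_{s'}\Psi(s,0)}{\Psi(s,0)}=b_r\frac{\psi'(s)}{\psi(s)},
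$$

and the same formula holds with $\tilde\psi$. Hence $\psi=\tilde\psi$.

**The coefficients under (a).** Let $\bar G(m)=P(|u_t|>m)$. On the supports of both structures, suppose that $\underline\sigma\le\sigma\le\bar\sigma$ and $|c+\phi'x|\le C$. For $M\ge2C$,

$$
\bar G(2M/\underline\sigma)\le P(|y_1|>M\mid\theta)\le\bar G\big(M/(2\bar\sigma)\big).
$$

Put $\Lambda=4\bar\sigma/\underline\sigma$. If $\bar G(\Lambda m)/\bar G(m)\to0$ as $m\to\infty$, then $\bar G$ would decay faster than every power, contrary to (a). So there are $\eta>0$ and $m_n\to\infty$ with $\bar G(\Lambda m_n)\ge\eta\,\bar G(m_n)$. With $M_n=2\bar\sigma m_n$, for large $n$,

$$
\omega_n(\theta):=P(|y_1|>M_n\mid\theta)/\bar G(m_n)\in[\eta,1].
$$

Along a subsequence, $\omega_n$ converges in the weak-* topology of $L^\infty(|\nu|)$ to some $\omega$ with values in $[\eta,1]$.

Since $G=\tilde G$ and the data have the same distribution, every bounded Lipschitz $F$ satisfies

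$$
\int\omega_n(\theta)\,E\big[F(\hat\phi,\hat z)\mid\theta,|y_1|>M_n\big]\,d\nu=0,
$$

where $\hat\phi$, $\hat z$, and $z$ are defined before Lemma 1. By Lemma 1(i), the limit is

$$
\int E[F(\phi,z)\mid\theta]\,\omega\,d\nu=0. \tag{A.1}
$$

This says that a finite signed measure for $(\phi,z)$ is zero, so it extends to all bounded measurable $F$.

For continuous $\chi$, take

$$
F=\chi(\phi)\,e^{\mathrm isz_{p+2}}\,|z_{2p+4}-z_{2p+3}|^{\mathrm i\tau}.
$$

The second factor involves $u_2,\dots,u_{p+2}$, and the third involves $u_{p+3},\dots,u_{2p+4}$. They are independent given $\theta$, so (A.1) becomes

$$
\int\chi(\phi)\,D(\tau,\phi)\,\sigma^{\mathrm i\tau}\,e^{\mathrm isa(1)c}\prod_{j=0}^p\psi(s\sigma a_j)\;\omega\,d\nu=0,
$$

where $D(\tau,\phi)=E|(1-L)a(L)u_t|^{\mathrm i\tau}$.

The function $D$ is jointly continuous and equals one at $\tau=0$. For small $\tau$ it is therefore nonzero on the support of $\nu$, and it can be absorbed into $\chi$. The resulting identity extends to all $\tau$ by analyticity. Thus, for each $s$, the measure $e^{\mathrm isa(1)c}\prod_j\psi(s\sigma a_j)\,\omega\nu$ has zero $(\phi,\sigma)$-marginal.

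The product over $j$ is a continuous, nonvanishing function of $(\phi,\sigma)$, so we may divide by it. Fourier uniqueness in $s$ then shows that $\omega\nu$ has zero image under $\theta\mapsto(\phi,\sigma,a(1)c)$. Stability gives $a(1)\neq0$ for $|\nu|$-almost every $\theta$, and on that set the map has a continuous inverse. Hence $\omega\nu=0$, and so $\nu=0$.

**The coefficients under (b).** Use only the first $2p+2$ periods. Set $y_{p+3}=\dots=y_{2p+2}=0$, and let $y=(y_1,\dots,y_{p+2})$ vary. Every residual $a(L)y_t-c$ that involves one of the free values has $t\le2p+2$. Expanding the squares, the Gaussian density equals $W(\theta)\exp\{\lambda(\theta)'Z(y)\}$, where $W>0$ is continuous and

$$
Z(y)=\Big(\sum_{s=1}^{p+2}y_s,\ \sum_{s=1}^{p+2}y_s^2,\ \sum_{s=1}^{p+2}y_sy_{s-1},\ \dots,\ \sum_{s=1}^{p+2}y_sy_{s-p}\Big),
$$

$$
\lambda(\theta)=\sigma^{-2}\big(a(1)c,\ -R_0/2,\ -R_1,\ \dots,\ -R_p\big),\qquad R_k=\sum_ja_ja_{j+k}.
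$$

Consider the Jacobian of $Z$ at $y=(M,0,\dots,0)$. Its first row consists of ones. After division by $M$, its other rows converge, as $M\to\infty$, to $2e_1,e_2,\dots,e_{p+1}$, where $e_s$ denotes a coordinate vector. The Jacobian is therefore nonsingular for large $M$, and the range of $Z$ contains an open set.

The Laplace transform of the image of $W\nu$ under $\lambda$ vanishes on that set, so this image is zero. Now $\lambda(\theta)$ determines $|a(e^{\mathrm i\omega})|^2/\sigma^2$. For stable units, this determines $(\phi,\sigma)$, and then $c$. Thus $\lambda$ is continuous and injective on the $\sigma$-compact set of stable $\theta$, which carries $\nu$. Hence $\nu=0$. ∎

### A.3 Proof of Theorem 3

Let $k_t$ be the conditional density of $w_t$ in Assumption 5. Given $x$, the data have density $\prod_tk_t\cdot I(y,w)$, where

$$
I(y,w)=\int\prod_{t=1}^Tg\big(a(L)y_t-c-\beta'w_t\big)\,d\pi(\theta\mid x).
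$$

Since $k_t$ does not depend on $\theta$, it is the conditional density of $w_t$ given the observed past, and so it is identified. It is positive, so $I=\tilde I$ almost everywhere, and by continuity everywhere. The function $I(\cdot,0)$ is the density of a structure in Model C. Lemma 2 therefore gives $G=\tilde G$.

Set $w_{2p+1}=w$ and all other covariates to zero, and integrate out the outcomes after period $2p+1$. Let $\mathcal L=\prod_{t\le2p}g(a(L)y_t-c)$ and $m=c+\sum_j\phi_jy_{2p+1-j}$. Applying (D) in the variable $y_{2p+1}$ gives

$$
\int\mathcal L\,(m+\beta'w)^n\,d\nu=0\qquad\text{for all }n\text{ and }w .
$$

This is a polynomial in $w$, and its terms of degree $n$ give $\int\mathcal L\,\beta^{\mathbf k}\,d\nu=0$ for every monomial $\beta^{\mathbf k}$ of degree $n$. By Lemma 3, each measure $\beta^{\mathbf k}\nu$ has zero $(c,\phi)$-marginal. All moments of $\nu$ therefore vanish, and $\nu=0$. ∎

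### A.4 Proof of Theorem 4

The sets $\mathcal S_k$ increase with $k$. Each is compact in the weak topology. Indeed, the moment bounds give tightness, and the Arzelà–Ascoli theorem gives locally uniform limits of $\log g$. Uniform integrability preserves the mean and variance of $G$, and the remaining restrictions are closed.

The map $S\mapsto P_S$ is weakly continuous, since the data are a continuous function of $(\theta,x,u_1,\dots,u_T)$. By dominated convergence, $S\mapsto d(P_S,P)$ is continuous for every $P$.

We have $E\,d(\mathbb P_N,P_{S_0})^2\le1/N$. Thus $d(\mathbb P_N,P_{S_0})\le N^{-1/4}$ with probability at least $1-N^{-1/2}$. Let $S_0\in\mathcal S_{k_0}$. On this event, $\hat k\le k_0$, so that

$$
\hat S\in\mathcal S_{k_0}\qquad\text{and}\qquad d(P_{\hat S},P_{S_0})\le2N^{-1/4}.
$$

On the compact set $\mathcal S_{k_0}$, the continuous function $S\mapsto d(P_S,P_{S_0})$ vanishes only at $S_0$. It is therefore bounded away from zero outside any neighborhood of $S_0$, which proves that $\hat S\to S_0$.

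The error variance is continuous on $\mathcal S_{k_0}$. The quantity $\xi$ is a continuous function of this variance and of $\theta$ on the open set of stable $\theta$, which has probability one under $S_0$. By the continuous mapping theorem, the bounded Lipschitz distance $\Delta_N$ between $\hat F_\xi$ and $F_\xi$ tends to zero in probability.

Choose $\epsilon_N\to0$ with $P(\Delta_N>\epsilon_N)\to0$, and set $h_N^*=\epsilon_N^{1/3}$. With $K_h=K(\cdot/h)/h$ and $h\le1$,

$$
\sup_v|\hat f_\xi(v)-f_\xi(v)|\le Ch^{-2}\Delta_N+\sup_v|K_h*f_\xi(v)-f_\xi(v)| .
$$

Both terms tend to zero in probability when $h\to0$ and $h\ge h_N^*$. ∎

### A.5 Proof of Theorem 5

For (i), take $x=0$. Then $\phi_p$ does not enter $y_1,\dots,y_p$.

For (ii) and (iii), let $P_n$ be the Legendre polynomial of degree $n=T+2$. The two densities $2\pm P_n(4v-1)$ on $[0,1/2]$ are positive and have the same moments up to order $T+1$.

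For (ii), let $y_t\in\{-1,1\}$ be a stationary Markov chain with $P(y_t=y_{t-1}\mid\phi)=(1+\phi)/2$. Then $y_t-\phi y_{t-1}$ is a martingale difference and $\rho_1=\phi$. The probability of each path is a polynomial of degree $T$ in $\phi$.

For (iii), let $y_0,\dots,y_T$ be i.i.d. given $\mu$, with density $(1-\mu)g(y)+\mu g(y-1)$, where $g$ is standard normal. The mean is $\mu$, and the density of a path is a polynomial of degree at most $T+1$ in $\mu$.

In each case, the two densities above generate the same data. ∎

## B Appendix: Lemmas

We keep the conventions of Appendix A. Assumptions 1–3 hold throughout, except that the error distributions may vary with $t$.

Let $T\ge p+2$. For $y_1\ne0$, define $\hat\phi$ by the triangular system

$$
y_t=\sum_{j=1}^{t-1}\hat\phi_jy_{t-j},\qquad t=2,\dots,p+1,
$$

and let $\hat a(L)=1-\sum_j\hat\phi_jL^j$. For $t=p+2,\dots,T$, put

$$
\hat z_t=\hat a(L)^2y_t,\qquad z_t=a(1)c+\sigma\,a(L)u_t .
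$$

Both $\hat\phi$ and $\hat z$ are functions of the observed data.

**Lemma 1 (large shock).**

*(i) For every bounded Lipschitz $F$, uniformly over $\theta$ in compact subsets of $\mathbb R^{p+1}\times(0,\infty)$,*

$$
E\big[F(\hat\phi,\hat z)\mid\theta,|y_1|>M\big]\longrightarrow E[F(\phi,z)\mid\theta]\qquad\text{as }M\to\infty .
$$

*(ii) Suppose that $S$ and $\tilde S$ generate the same data. Then there are a nonrandom polynomial $a$ of degree at most $p$ with $a_0=1$, and random vectors $(\ell,\sigma)$ and $(\tilde\ell,\tilde\sigma)$ with compact support in $\mathbb R\times(0,\infty)$, independent of the respective errors, such that*

$$
\big(\ell+\sigma a(L)u_t\big)_{t=p+2}^T\ \stackrel d=\ \big(\tilde\ell+\tilde\sigma a(L)\tilde u_t\big)_{t=p+2}^T .
$$

*If both structures have unit scale, then $\sigma=\tilde\sigma=1$.*

*Proof.* Suppose that $\theta$ and $u_2,\dots,u_T$ lie in fixed bounded sets, and that $|y_1|\ge1$. All $O$-terms below are uniform over these sets. Equation (1) gives $y_t=O(|y_1|)$ for all $t$.

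Put $\delta_j=\hat\phi_j-\phi_j$ and $\delta(L)=\sum_j\delta_jL^j$. For $t=2,\dots,p+1$,

$$
\sum_{j=1}^{t-1}\delta_jy_{t-j}=c+\sigma u_t+\sum_{j=t}^p\phi_jy_{t-j}=O(1),
$$

because the last sum contains only initial values. The coefficient on $\delta_{t-1}$ is $y_1$. Induction on $t$ therefore gives $\delta_j=O(1/|y_1|)$ for every $j$.

Now let $t\ge p+2$. Since $\hat a=a-\delta$, and $a(L)y_s=c+\sigma u_s$ for $s=t-p,\dots,t$, all of which are at least 2,

$$
\hat z_t=a(L)(c+\sigma u_t)-2\delta(L)(c+\sigma u_t)+\delta(L)^2y_t=z_t+O(1/|y_1|).
$$

Given $\theta$, the vector $(u_2,\dots,u_T)$ is independent of $y_1$. It lies in a fixed bounded set with probability as close to one as we wish. This proves (i).

For (ii), consider the distributions of $\theta$ given $|y_1|>n$ under the two structures. They are well defined because $u_1$ has unbounded support, and they are supported in a fixed compact set. Along a common subsequence, they converge weakly to some $\pi^*$ and $\tilde\pi^*$.

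The conditional distribution of $(\hat\phi,\hat z)$ given $|y_1|>n$ is the same under both structures. The function $\theta\mapsto E[F(\phi,z)\mid\theta]$ is continuous. By (i), therefore, $(\phi,z)$ has the same distribution when $\theta\sim\pi^*$ with errors $u$ as when $\theta\sim\tilde\pi^*$ with errors $\tilde u$.

The marginal distributions of $\phi$ then agree, and for almost every $\phi$ so do the conditional distributions of $z$. Fix such a $\phi$. Let $(\ell,\sigma)$ have the conditional distribution of $(a(1)c,\sigma)$ under $\pi^*$, and define $(\tilde\ell,\tilde\sigma)$ likewise. ∎

**Lemma 2 (error distribution).** *If $S$ and $\tilde S$ have unit scale and generate the same data, then $G_t=\tilde G_t$ for $2p+2\le t\le T$.*

*Proof.* By discarding later periods, we may take $t=T\ge2p+2$. Let $\psi_k$ be the characteristic function of $G_k$.

Let $B=\{|y_s|\le1\text{ for }1\le s<T\}$, an event of positive probability. Define

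$$
Q(s)=E\Big[1_B\exp\Big\{\mathrm is\Big(c+\sum_j\phi_jy_{T-j}\Big)\Big\}\Big].
$$

The expression in parentheses is bounded on $B$. Hence $Q$ and $\tilde Q$ are entire of order at most one, and $Q(0)=\tilde Q(0)>0$. Computing $E[1_Be^{\mathrm isy_T}]$ under each structure gives

$$
\psi_T(s)Q(s)=\tilde\psi_T(s)\tilde Q(s),\qquad s\in\mathbb R. \tag{B.1}
$$

Near zero, put $r_k=\log(\psi_k/\tilde\psi_k)$. By (B.1), $r_T=\log(\tilde Q/Q)$ is analytic there.

Next apply Lemma 1(ii) to the coordinates $T-p,\dots,T$. For $\mathbf s=(s_{T-p},\dots,s_T)$ near zero, take logarithms of the two characteristic functions to obtain

$$
r_T(s_T)+\sum_{k=T-2p}^{T-1}r_k\Big(\sum_ts_ta_{t-k}\Big)+r_*\Big(\sum_ts_t\Big)=0 . \tag{B.2}
$$

Here $r_*(s)=\log(Ee^{\mathrm is\ell}/Ee^{\mathrm is\tilde\ell})$, and $a_j=0$ for $j\notin\{0,\dots,p\}$.

Each of the $2p+1$ terms after the first is constant along a direction whose $s_T$-coordinate equals one. With $e_t$ the coordinate vector of $s_t$, suitable directions are:

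- $e_T-a_{T-k}e_k$ for the term $r_k$ with $T-p\le k<T$;
- $e_T$ for the term $r_k$ with $k<T-p$;
- $e_T-e_{T-1}$ for the term $r_*$.

Take successive finite differences of (B.2), with a small step, in these directions. This removes every term but the first, and shows that the differences of order $2p+1$ of $r_T$ vanish near zero. As $r_T$ is analytic, it coincides with a polynomial there.

The identity $\tilde Q=e^{r_T}Q$ now extends to the complex plane, so $Q$ and $\tilde Q$ have the same zeros with the same multiplicities. By Hadamard's factorization theorem, two entire functions of order at most one with the same zeros differ by a factor $e^{b_0+bs}$. Here $b_0$ can be taken to be zero, because $Q(0)=\tilde Q(0)$.

Substitute $\tilde Q=e^{bs}Q$ into (B.1), and cancel $Q$, whose zeros are isolated. This gives $\psi_T(s)=e^{bs}\tilde\psi_T(s)$ for all real $s$. Both distributions have mean zero, so $b=0$. ∎

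**Lemma 3 (coefficients).** *Let $g_1,\dots,g_{2p}$ be bounded, continuous, strictly positive probability densities, and fix the initial values. Let $\nu$ be a finite signed measure for $(c,\phi)$ with compact support. If*

$$
\int\prod_{t=1}^{2p}g_t\big(a(L)y_t-c\big)\,d\nu=0\qquad\text{for all }(y_1,\dots,y_{2p}),
$$

*then $\nu=0$.*

*Proof.* Set $y_1=\dots=y_{p-1}=y_0$. The first $p-1$ factors then form a strictly positive continuous function of $(c,\phi)$, which we absorb into $\nu$.

For $s=1,\dots,p+1$, put $v_s=y_{p-1+s}-y_0$ and $\bar g_s=g_{p-1+s}$. Change variables from $c$ to $\bar c=c-a(1)y_0$. The hypothesis becomes $\int\mathcal L_p\,d\nu=0$ for all $v$, where

$$
\mathcal L_k=\prod_{s=1}^{k+1}\bar g_s\Big(v_s-\bar c-\sum_{j=1}^{s-1}\phi_jv_{s-j}\Big),\qquad k=0,\dots,p .
$$

Note that $\mathcal L_k$ depends on the coefficients only through $\vartheta_k=(\bar c,\phi_1,\dots,\phi_k)$. We prove the following statement by induction on $k$. The case $k=p$ is the lemma.

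**(P$_k$)** If $\nu$ is any finite signed measure with compact support and $\int\mathcal L_k\,d\nu=0$ for all $v$, then the $\vartheta_k$-marginal of $\nu$ is zero.

Statement (P$_0$) is (D). Assume (P$_{k-1}$), and suppose that $\int\mathcal L_k\,d\nu=0$ for all $v$. Fix $v_1,\dots,v_k$. The last factor of $\mathcal L_k$ is $\bar g_{k+1}(v_{k+1}-m-\phi_kv_1)$, where

$$
m=\bar c+\sum_{j=1}^{k-1}\phi_jv_{k+1-j}
$$

depends on the coefficients only through $\vartheta_{k-1}$. By (D), applied in the variable $v_{k+1}$, the image of $\mathcal L_{k-1}\nu$ under $m+\phi_kv_1$ is zero. Its moments give

$$
\sum_{l=0}^n\binom nl v_1^l\int\mathcal L_{k-1}\,m^{n-l}\,\phi_k^l\,d\nu=0,\qquad n=0,1,2,\dots \tag{B.3}
$$

We show by a second induction, on $n$, that $\phi_k^n\nu$ has zero $\vartheta_{k-1}$-marginal. Suppose that this holds for all $l<n$, which is vacuous when $n=0$. Since $\mathcal L_{k-1}m^{n-l}$ is a function of $\vartheta_{k-1}$, the terms with $l<n$ in (B.3) vanish. Therefore

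$$
\int\mathcal L_{k-1}\,\phi_k^n\,d\nu=0
$$

whenever $v_1\ne0$, and by continuity also when $v_1=0$. Applying (P$_{k-1}$) to the measure $\phi_k^n\nu$ completes the second induction.

Every polynomial in $\vartheta_k$ thus integrates to zero under $\nu$. Since $\nu$ has compact support, the Stone–Weierstrass theorem gives (P$_k$). ∎
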